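\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title[Isodiametric inequality on positively curved spheres]{Alexandrov's isodiametric inequality fails on positively curved spheres of every dimension above two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geqslant3$ we construct a smooth metric of positive sectional curvature on the $d$-sphere whose volume exceeds that of the doubly covered Euclidean ball of the same diameter. This disproves the intrinsic form of a conjecture of Freitas and Krej\v{c}i\v{r}\'ik in all dimensions $d\geqslant 3$. The ratio of the two volumes can be exponentially large in $d$.
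\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

This note is about how \emph{large} the volume of a nonnegatively curved sphere can be when its intrinsic diameter is given. Alexandrov \cite{Al} conjectured that a closed convex surface of intrinsic diameter $D$ has area at most $\pi D^2/2$. This is the area of a degenerate surface, made of two flat disks of diameter $D$ glued along their boundaries.

Upper bounds for the area were obtained by Sakai \cite{Sa}, by Calabi and Cao \cite{CC}, by Shioya \cite{Sh}, and recently by Stehl\'ik \cite{St}. Zalgaller \cite{Za} treated the case of tetrahedra. In dimension $d$, two flat balls of diameter $D$ glued along their boundaries form a sphere of diameter $D$ and volume $2\omega_d(D/2)^d$, where $\omega_d$ is the volume of the unit ball in $\mathbb R^d$. Freitas and Krej\v{c}i\v{r}\'ik \cite[Theorem 3]{FK} proved that
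\begin{equation}\label{eq:conj}
\vol M\leqslant 2\omega_d\left(\frac{\diam M}{2}\right)^d
\end{equation}
for spherically symmetric $d$-spheres isometrically embedded in $\mathbb R^{d+1}$. They then proposed the following extension of Alexandrov's conjecture.

\begin{conjecture}[{\cite[Conjecture 2]{FK}}]
Inequality \eqref{eq:conj} holds for every closed oriented convex Riemannian manifold of dimension $d$.
\end{conjecture}

For metrics on the two-sphere, nonnegative curvature is equivalent to realizability by a (possibly degenerate) convex surface. For $d\geqslant3$ the two notions differ, so the conjecture has two readings. We settle the \emph{intrinsic} one, in which convexity means nonnegative sectional curvature. We do not decide the narrower question about convex hypersurfaces of $\mathbb R^{d+1}$.

In the intrinsic form one has to fix the topology in order to avoid easy answers: for example, the complex projective plane violates \eqref{eq:conj}. We therefore work on the standard sphere $\mathbb S^d$, as in \cite[Theorem 3]{FK}, and we even require the curvature to be positive.

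\begin{definition}[Isodiametric quotient]
For a closed connected Riemannian $d$-manifold $M$ put
\[
Q(M):=\frac{\vol M}{2\omega_d(\diam M/2)^d}.
\]
Let $Q_d$ be the supremum of $Q$ over all smooth metrics of positive sectional curvature on $\mathbb S^d$.
\end{definition}

The conjecture predicts that $Q_d\leqslant1$. Our main result is that this fails in every dimension above two.

\begin{theorem}[Counterexamples on all spheres]\label{thm:main}
For every $d\geqslant3$ we have $Q_d>1$. More precisely,
\begin{enumerate}
\item for odd $d\geqslant3$,
\[
Q_d>0.7\,(4/\pi)^d;
\]
\item in dimensions four and six,
\[
Q_4\geqslant\frac{512\,(2-\sqrt2)}{3\pi^4}>1.02,\qquad Q_6>1.19;
\]
\item for even $d\geqslant8$,
\[
Q_d>0.2\,(4/\pi)^d.
\]
\end{enumerate}
\end{theorem}

The odd-dimensional examples are Berger spheres. Their cut loci and diameters are known \cite{SaB,Ra}, and part (1) is included mainly for completeness. The real difficulty is in even dimensions, where there is no Hopf fibration. There we use joins with a doubly covered spherical cap.

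A different construction gives a faster rate of growth, which for large odd $d$ also improves on the Berger spheres used in part (1).

\begin{theorem}[Exponential growth]\label{thm:exp}
For every $d\geqslant3$,
\[
\frac{2^{d/2}}{8\sqrt{d+1}}\leqslant Q_d\leqslant2^{d-1}.
\]
\end{theorem}

\begin{remark}
A smooth convex hypersurface of Euclidean space has nonnegative curvature operator, so one could take this stronger condition as the intrinsic meaning of convexity. The conjecture remains false. In dimension three, positive sectional curvature is the same as positive curvature operator, and our four-dimensional examples also have positive curvature operator.
\end{remark}

\section*{Proof of the main results}

We first collect three lemmas. Write $\sigma_d=2\pi\omega_{d-1}$ for the volume of the unit $d$-sphere. The logarithmic convexity of the Gamma function gives $\omega_{d-1}^2\geqslant\omega_d\,\omega_{d-2}=\omega_d^2\,d/(2\pi)$. Hence
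\begin{equation}\label{eq:omega}
\frac{\omega_{d-1}}{\omega_d}\geqslant\sqrt{\frac d{2\pi}},\qquad
\frac{\sigma_d}{\omega_d}\geqslant\sqrt{2\pi d}.
\end{equation}

The first lemma concerns the deformation introduced by Cheeger \cite{Ch}, which generalizes Berger's shrinking of the Hopf fibers. To control its effect on the diameter we use the following notion.

\begin{definition}
Let $R_\theta$, $\theta\in\mathbb R/2\pi\mathbb Z$, be an isometric circle action on a length space $M$. We say that $M$ has \emph{property $P(\delta)$} if for all $x,y\in M$ there is $\theta\in[-\pi/2,\pi/2]$ such that $\dist(x,R_\theta y)\leqslant\delta$.
\end{definition}

In all our examples this property comes from one observation: for any $z,z'\in\mathbb C^k$,
\begin{equation}\label{eq:turn}
\operatorname{Re}\langle z,e^{i\theta}z'\rangle\geqslant0\quad\text{for some }\theta\in[-\pi/2,\pi/2].
\end{equation}
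Indeed, the values at $\theta=\pi/2$ and $\theta=-\pi/2$ are opposite.

\begin{lemma}\label{lem:cheeger}
Let $(M,g)$ be a closed connected manifold of positive sectional curvature with an isometric circle action generated by the field $X$. Suppose that $M$ has property $P(\delta)$. Then for every $a>0$ there is a smooth metric $g^a$ of positive sectional curvature on $M$ such that
\[
\vol(M,g^a)=\int_M\frac{a}{\sqrt{a^2+|X|^2}}\,d\!\vol_g,
\qquad
\diam(M,g^a)^2\leqslant\delta^2+\frac{\pi^2a^2}4.
\]
\end{lemma}

\begin{proof}
Equip $M\times\mathbb R$ with the metric $g+a^2d\theta^2$, and put $p(x,\theta)=R_{-\theta}x$. The fibers of $p$ are the orbits of the free proper isometric flow generated by $(X,\partial_\theta)$. So there is a metric $g^a$ on $M$ that makes $p$ a Riemannian submersion. Removing the vertical component from $(v,0)$ we find
\[
g^a(v,v)=g(v,v)-\frac{g(v,X)^2}{a^2+|X|^2}.
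\]
Thus lengths orthogonal to $X$ are unchanged, and lengths along $X$ are multiplied by $a/\sqrt{a^2+|X|^2}$. This gives the volume.

The vector $(0,\partial_\theta)$ is not horizontal. Therefore every horizontal $2$-plane projects to a $2$-plane in the factor $M$, and so it has positive curvature in the product metric. By O'Neill's formula \cite{ON}, $g^a$ has positive sectional curvature.

Finally, $p$ does not increase distances, $p(x,0)=x$ and $p(R_\theta y,\theta)=y$. Hence
\[
\dist_{g^a}(x,y)^2\leqslant\dist_g(x,R_\theta y)^2+a^2\theta^2
\]
for all $\theta$, and property $P(\delta)$ gives the bound on the diameter.
\end{proof}

Next we describe the joins that we need. For $i=1,2$ let $n_i\geqslant2$, and let $\varphi_i\colon\mathbb R^{n_i}\to\mathbb R$ be either zero or the square root of a positive definite quadratic form. The graph of $\varphi_i$ is a cone in $\mathbb R^{n_i+1}$. It meets the unit sphere in a smooth $(n_i-1)$-sphere $Y_i$, with induced metric $h_i$. Put
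\[
d=n_1+n_2-1,\qquad v_i=\frac{\vol Y_i}{\sigma_{n_i-1}}.
\]
The product of the two cones meets the unit sphere in the \emph{join}
\[
J=\{(\cos s\cdot u_1,\ \sin s\cdot u_2):\ u_i\in Y_i,\ 0\leqslant s\leqslant\pi/2\}.
\]
Its \emph{regular part} $J^\circ$, where $0<s<\pi/2$, is dense and carries the metric
\[
ds^2+\cos^2\!s\;h_1+\sin^2\!s\;h_2.
\]
When $\varphi_1=\varphi_2=0$ the join is the round unit sphere. Comparing volume elements with this case, we get
\begin{equation}\label{eq:joinvol}
\vol J^\circ=v_1v_2\,\sigma_d,\qquad
\frac1{\vol J^\circ}\int_{J^\circ}\cos^2\!s=\frac{n_1}{d+1}.
\end{equation}

Part (a) of the next lemma is a form of the standard distance formula for spherical joins (see \cite[Chapter I.5]{BH}). Part (b) removes the singularities.

\begin{lemma}\label{lem:join}
\textup{(a)} Let $\delta\in[\pi/2,\pi)$. Suppose that the points $(s,u_1,u_2)$ and $(s',u_1',u_2')$ of $J^\circ$ satisfy $\dist_{Y_i}(u_i,u_i')\leqslant\delta$ for $i=1,2$. Then they are joined in $J^\circ$ by a curve of length at most $\delta$.

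\textup{(b)} For small $\varepsilon>0$ there are smooth Riemannian manifolds $M_\varepsilon$ with positive curvature operator, diffeomorphic to $\mathbb S^d$, and homeomorphisms $\Phi_\varepsilon\colon J\to M_\varepsilon$ with the following properties:
\begin{enumerate}
\item[1)] as $\varepsilon\to0$, the map $\Phi_\varepsilon$ multiplies the lengths of all curves in $J^\circ$ by at most $1+o(1)$;
\item[2)] every compact subset of $J^\circ$ has a neighborhood on which $\Phi_\varepsilon$ preserves the metric tensor for all small $\varepsilon$;
\item[3)] if $\varphi_1=0$ and $\mathbb R^{n_1}=\mathbb C^k$, then $\Phi_\varepsilon$ carries the action $u_1\mapsto e^{i\theta}u_1$ to an isometric circle action on $M_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma_i\colon[0,l_i]\to Y_i$ be a unit speed shortest curve from $u_i$ to $u_i'$. Consider the set
\[
W=\{(\cos t\;e^{i\alpha_1},\ \sin t\;e^{i\alpha_2}):\ 0<t<\pi/2,\ 0\leqslant\alpha_1\leqslant l_1,\ 0\leqslant\alpha_2\leqslant l_2\}\subset\mathbb S^3.
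\]
It is the intersection of $\mathbb S^3$ with a product of two punctured planar sectors of angles $l_i<\pi$, so it is spherically convex. The map $W\to J^\circ$ given by $(t,\alpha_1,\alpha_2)\mapsto(t,\gamma_1(\alpha_1),\gamma_2(\alpha_2))$ preserves lengths. Our two points are therefore joined by a curve whose length $l\in[0,\pi]$ satisfies
\[
\cos l=\cos s\cos s'\cos l_1+\sin s\sin s'\cos l_2\geqslant\cos\delta\,\cos(s-s')\geqslant\cos\delta.
\]
In the last step we used $\cos\delta\leqslant0$.

(b) Fix a smooth convex function $\chi$ on $[0,\infty)$ that is constant near $0$ and equals $t$ for $t\geqslant1$. Then
\begin{equation}\label{eq:chi}
0\leqslant\chi'\leqslant1,\qquad\chi(t)-t\chi'(t)\geqslant0;
\end{equation}
the second function is nonincreasing and vanishes for $t\geqslant1$. Put $\psi_i=\varepsilon\chi(\varphi_i/\varepsilon)$ if $\varphi_i\not\equiv0$, and $\psi_i=0$ otherwise. These functions are smooth and convex. Hence their graphs, and the product of their graphs, have nonnegative curvature operator.

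We use the coordinates $x=(x_1,x_2)\in\mathbb R^{n_1}\times\mathbb R^{n_2}$ on this product. The metric and the squared length of the position vector are
\[
g_\varepsilon=|dx|^2+d\psi_1^2+d\psi_2^2,\qquad F_\varepsilon=|x|^2+\psi_1^2+\psi_2^2.
\]
The Gauss formula for a graph gives
\[
\frac12\Hess_{g_\varepsilon}F_\varepsilon
=g_\varepsilon+\sum_{i=1}^2\frac{\psi_i-\langle x_i,\nabla\psi_i\rangle}{1+|\nabla\psi_i|^2}\,D^2\psi_i,
\]
with Euclidean derivatives on the right. Since $\varphi_i$ is homogeneous of degree one, \eqref{eq:chi} shows that the numerators are nonnegative. Thus $\Hess_{g_\varepsilon}F_\varepsilon\geqslant2g_\varepsilon$.

Let $M_\varepsilon=\{F_\varepsilon=1\}$, with the metric induced by $g_\varepsilon$. For small $\varepsilon$ we have $F_\varepsilon(0)<1$, and $\langle x,\nabla F_\varepsilon\rangle\geqslant2|x|^2$ everywhere. So $M_\varepsilon$ is a smooth radial graph over $\mathbb S^d$. Its second fundamental form is positive definite, and by the Gauss equation its curvature operator is positive.

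Define $g_0$ and $F_0$ by the same formulas with $\varphi_i$ in place of $\psi_i$. Then $F_0$ is a positive definite quadratic form. In our coordinates $J$ is the ellipsoid $\{F_0=1\}$, the set $J^\circ$ is its part where $x_1\neq0$ and $x_2\neq0$, and the metric of $J^\circ$ is induced by $g_0$.

The function $\psi_i^2-\varphi_i^2$ vanishes where $\varphi_i\geqslant\varepsilon$, and elsewhere it is $O(\varepsilon)$ together with its gradient. Hence $F_\varepsilon-F_0\to0$ in $C^1$. Let $\Phi_\varepsilon(x)=\lambda_\varepsilon(x)\,x$ be the radial projection of $J$ onto $M_\varepsilon$. By implicit differentiation, $\lambda_\varepsilon\to1$ in $C^1(J)$.

On the set $\{x_1\neq0,\ x_2\neq0\}$ we have $|dx|^2\leqslant g_\varepsilon\leqslant g_0\leqslant C|dx|^2$ by \eqref{eq:chi}, with $C$ independent of $\varepsilon$. Moreover, the coefficients of $g_0$ are constant along rays from the origin. So for $x\in J^\circ$ and $w\in T_xJ$,
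\[
|d\Phi_\varepsilon(w)|_{g_\varepsilon}\leqslant|\lambda_\varepsilon w+d\lambda_\varepsilon(w)\,x|_{g_0(x)}\leqslant(1+o(1))\,|w|_{g_0(x)},
\]
uniformly in $x$ and $w$. This proves 1).

Near a compact subset of $J^\circ$ we have $\psi_i=\varphi_i$ for small $\varepsilon$, which proves 2). In the situation of 3), the rotations $x_1\mapsto e^{i\theta}x_1$ preserve $g_\varepsilon$, $F_\varepsilon$ and $F_0$, and they commute with the radial projection.
\end{proof}

The second factor of our joins will approximate a doubly covered spherical cap of radius $\pi/4$. Put
\[
v_*:=1-\frac1{\sqrt2}=0.2928\ldots
\]

\begin{lemma}\label{lem:cap}
Let $Y^N$ be the surface in $\mathbb S^3$ defined as above by $\varphi(\xi)=(\xi_1^2+\xi_2^2+N^2\xi_3^2)^{1/2}$, $\xi\in\mathbb R^3$. Then
\[
\lim_{N\to\infty}\frac{\vol Y^N}{\sigma_2}=v_*,\qquad\limsup_{N\to\infty}\,\diam Y^N\leqslant\frac\pi2.
\]
\end{lemma}

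\begin{proof}
Put $\eta=(N^2+1)^{-1/2}$. The surface $Y^N$ is parametrized by
\[
\left(\frac{\sin\tau\cos\alpha}{\sqrt2},\ \frac{\sin\tau\sin\alpha}{\sqrt2},\ \eta\cos\tau,\ \sqrt{1-\tfrac12\sin^2\tau-\eta^2\cos^2\tau}\right),
\]
where $0\leqslant\tau\leqslant\pi$ and $0\leqslant\alpha\leqslant2\pi$. This parametrization depends smoothly on $\eta$ near $0$. For $\eta=0$ it covers twice a cap of radius $\pi/4$ in a great $2$-sphere. Hence the area tends to $4\pi v_*$, and the common length of the meridians $\alpha=\mathrm{const}$ tends to $\pi/2$. Any two points lie on a closed curve formed by two meridians, so the diameter is at most the length of one meridian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A) Let $d$ be odd. Take the unit sphere in $\mathbb C^{(d+1)/2}$ with the Hopf action. Here $|X|=1$, and property $P(\pi/2)$ holds by \eqref{eq:turn}. Lemma~\ref{lem:cheeger} with $a^2=1/d$ gives $Q_d\geqslant b_d$, where
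\[
b_d:=\frac{\sigma_d}{2\omega_d}\left(\frac4\pi\right)^d\frac1{\sqrt d}\left(1+\frac1d\right)^{-(d+1)/2}.
\]
The sequence $(1+1/d)^{d+1}$ is decreasing. Together with \eqref{eq:omega} this shows that for all $d\geqslant3$, of either parity,
\begin{equation}\label{eq:bd}
b_d\geqslant\frac{\sqrt{2\pi}}2\cdot\frac9{16}\left(\frac4\pi\right)^d>0.7\left(\frac4\pi\right)^d.
\end{equation}
This proves (1). Since $(4/\pi)^3>2$, the bound exceeds $1$.

B) Let $d=4$. Take $n_1=2$ and $\varphi_1(x_1)=\sqrt3\,|x_1|$. Then $Y_1$ is a circle of length $\pi$, so $v_1=1/2$ and $\diam Y_1=\pi/2$. Take $Y_2=Y^N$, and put
\[
\delta_N=\max\{\pi/2,\ \diam Y^N\}.
\]
By Lemma~\ref{lem:cap}, $\delta_N\to\pi/2$ and $v_2\to v_*$ as $N\to\infty$.

Fix a large $N$. By Lemma~\ref{lem:join}(a), property 1) and the density of $J^\circ$, we have $\diam M_\varepsilon\leqslant(1+o(1))\delta_N$. By property 2) and \eqref{eq:joinvol}, $\liminf_{\varepsilon\to0}\vol M_\varepsilon\geqslant v_1v_2\sigma_4$. Now let $\varepsilon\to0$ and then $N\to\infty$. Since $\sigma_4=8\pi^2/3$ and $\omega_4=\pi^2/2$, we obtain
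\[
Q_4\geqslant\frac{\frac12v_*\cdot\frac83\pi^2}{\pi^2(\pi/4)^4}=\frac{512\,(2-\sqrt2)}{3\pi^4}=1.026\ldots
\]

C) Let $d\geqslant6$ be even. Take $n_1=d-2$ and $\varphi_1=0$, so that $Y_1$ is the unit sphere in $\mathbb C^{(d-2)/2}$ and $v_1=1$. Again take $Y_2=Y^N$. The circle acts on the first factor, and $|X|=\cos s$ on $J^\circ$.

Given two points of $J^\circ$, by \eqref{eq:turn} we can rotate the second one through an angle of at most $\pi/2$ so that their $Y_1$-components are within distance $\pi/2$. Lemma~\ref{lem:join}(a) then joins them in $J^\circ$ by a curve of length at most $\delta_N$. By properties 1) and 3), the density of $J^\circ$ and the compactness of $[-\pi/2,\pi/2]$, the manifold $M_\varepsilon$ has property $P\bigl((1+o(1))\delta_N\bigr)$.

Apply Lemma~\ref{lem:cheeger} to $M_\varepsilon$, and bound the volume from below by integrating over compact subsets of $J^\circ$, using property 2). Letting $\varepsilon\to0$ and then $N\to\infty$ we get, for every $a>0$,
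\begin{equation}\label{eq:even}
Q_d\geqslant v_*\,\frac{\sigma_d}{2\omega_d}\left(\frac4\pi\right)^d\frac{m(a)}{(1+a^2)^{d/2}}.
\end{equation}
Here $m(a)$ is the mean value of $a/\sqrt{a^2+\cos^2s}$ over $J^\circ$, which does not depend on $N$. By Jensen's inequality and \eqref{eq:joinvol},
\[
m(a)\geqslant a\left(a^2+\frac{d-2}{d+1}\right)^{-1/2}\geqslant\frac a{\sqrt{1+a^2}}.
\]

For $d\geqslant8$ take $a^2=1/d$. Then \eqref{eq:even} and \eqref{eq:bd} give $Q_d\geqslant v_*b_d>0.2\,(4/\pi)^d$. This exceeds $1$, because $(4/\pi)^8>6$.

For $d=6$ take $a^2=1/7$, so that $m(a)\geqslant1/\sqrt5$. Since $\sigma_6/(2\omega_6)=16/5$, we obtain
\[
Q_6\geqslant v_*\cdot\frac{16}5\left(\frac4\pi\right)^6\frac1{\sqrt5}\left(\frac78\right)^3=1.196\ldots
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The upper bound is Bishop's inequality $\vol M\leqslant\omega_d(\diam M)^d$.

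For the lower bound write $d-1=2k+j$ with $j\in\{0,1\}$, and put
\[
E=\{(z,w)\in\mathbb C^k\times\mathbb R^j:\ |z|^2+2|w|^2\leqslant1\}.
\]
Then $\vol E\geqslant\omega_{d-1}/\sqrt2$. If two points $(z,w)$ and $(z',w')$ of $E$ satisfy $\operatorname{Re}\langle z,z'\rangle\geqslant0$, then
\begin{equation}\label{eq:E}
|z-z'|^2+|w-w'|^2\leqslant|z|^2+|z'|^2+2|w|^2+2|w'|^2\leqslant2.
\end{equation}

Let $\Pi=[-\ell/2,\ell/2]\times[-\varepsilon,\varepsilon]$. Consider the convex body $K=E\times\Pi\subset\mathbb R^{d+1}$, on which the circle acts by rotating $z$. The boundary $\partial K$ has volume at least $2\ell\vol E$. It contains $E\times\partial\Pi$, which is the metric product of $E$ and a closed curve of length $2\ell+4\varepsilon$. Every other point of $\partial K$ is joined to this subset by a segment in $\partial K$ of length at most $\varepsilon$, along which $z$ is constant. By \eqref{eq:turn} and \eqref{eq:E}, $\partial K$ with its intrinsic metric has property $P(\delta)$ for
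\[
\delta=\sqrt{2+(\ell+2\varepsilon)^2}+2\varepsilon.
\]

Approximate $K$ in the Hausdorff metric by circle-invariant convex bodies $K'\subset K$ with smooth, positively curved boundary. To obtain them, apply the rotation-equivariant smoothing of \cite[Section 3.4]{Sc}, add a small ball, and shrink slightly towards the origin. The nearest point projection $\partial K\to\partial K'$ is onto, commutes with the action, and does not increase lengths. Hence $\partial K'$ also has property $P(\delta)$. Moreover, $|X|=|z|\leqslant1$ on $\partial K'$, and $\vol\partial K'\to\vol\partial K$.

Apply Lemma~\ref{lem:cheeger} to $\partial K'$. Letting $K'\to K$ and then $\varepsilon\to0$, we find that for all $a,\ell>0$,
\[
Q_d\geqslant\frac{2^d}{\sqrt2}\cdot\frac{\ell\,\omega_{d-1}}{\omega_d}\cdot\frac a{\sqrt{1+a^2}}\cdot\left(2+\ell^2+\frac{\pi^2a^2}4\right)^{-d/2}.
\]
Choose $\ell^2=2/d$ and $a^2=8/(\pi^2d)$. By \eqref{eq:omega} the second factor is at least $1/\sqrt\pi$. The third factor is at least $\sqrt8/(\pi\sqrt{d+1})$. The last one equals $2^{-d/2}(1+2/d)^{-d/2}\geqslant2^{-d/2}/e$. Therefore
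\[
Q_d\geqslant\frac{2}{e\,\pi^{3/2}}\cdot\frac{2^{d/2}}{\sqrt{d+1}},
\]
and it remains to note that $e\,\pi^{3/2}<16$.
\end{proof}

\section*{Concluding remarks and open questions}

By Theorem~\ref{thm:main}, dimension two is the only one in which the doubly covered ball can be extremal among positively curved spheres. Whether \eqref{eq:conj} holds for all convex hypersurfaces of $\mathbb R^{d+1}$ is not decided by our examples. They do show that for $d\geqslant3$ a proof would have to use more than the topology of the hypersurface and the sign of its sectional curvature.

We do not know the value of $Q_d$ for any $d\geqslant3$, and we make no claim that our examples are optimal. Dimension four is the most delicate case, since there our example exceeds the conjectured bound by less than three percent.

Finally, Theorem~\ref{thm:exp} places the lower and upper limits of $Q_d^{1/d}$ in the interval $[\sqrt2,2]$. It would be interesting to know whether the topology of the sphere forces an exponential improvement of Bishop's inequality, that is, whether $\limsup Q_d^{1/d}<2$.

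\begin{thebibliography}{99}

\bibitem{Al} A.~D.~Alexandrov, \emph{Die innere Geometrie der konvexen Fl\"achen}, Akademie-Verlag, Berlin, 1955.

\bibitem{BH} M.~Bridson, A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, Berlin, 1999.

\bibitem{CC} E.~Calabi, J.~Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. \textbf{36} (1992), 517--549.

\bibitem{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{FK} P.~Freitas, D.~Krej\v{c}i\v{r}\'ik, \emph{Alexandrov's isodiametric conjecture and the cut locus of a surface}, Tohoku Math. J. \textbf{67} (2015), 405--417; arXiv:1406.0811.

\bibitem{ON} B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{Ra} C.~Rakotoniaina, \emph{Cut locus of the B-spheres}, Ann. Global Anal. Geom. \textbf{3} (1985), 313--327.

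\bibitem{SaB} T.~Sakai, \emph{Cut loci of Berger's spheres}, Hokkaido Math. J. \textbf{10} (1981), 143--155.

\bibitem{Sa} T.~Sakai, \emph{On the isodiametric inequality for the $2$-sphere}, in: Geometry of Manifolds (Matsumoto, 1988), Academic Press, Boston, 1989, 303--315.

\bibitem{Sc} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Sh} T.~Shioya, \emph{Diameter and area estimates for $S^2$ and $P^2$ with nonnegatively curved metrics}, in: Progress in Differential Geometry, Adv. Stud. Pure Math. \textbf{22} (1993), 309--319.

\bibitem{St} M.~Stehl\'ik, \emph{An improved isodiametric inequality for convex surfaces}, arXiv:2611.08829.

\bibitem{Za} V.~A.~Zalgaller, \emph{An isoperimetric problem for tetrahedra}, J. Math. Sci. (N.Y.) \textbf{140} (2007), 511--527.

\end{thebibliography}

\end{document}
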